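\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newcommand{\ol}{\overline}
\newcommand{\eq}{\mathrm{Eq}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{A short proof of Nishioka's theorem on differential transcendence
for difference Riccati equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
  \noindent
  {\bf Abstract}\quad
  S. Nishioka extended a theorem of H. Tietze to an algebraic criterion for
  differential transcendence of solutions of difference Riccati equations.
  We give a short proof of this criterion by differentiating a
  semi-invariant differential polynomial of least degree.
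  The proof also shows that the hypotheses on a function field and one of its
  places can be omitted. The $q$-Airy equation serves as an example.
\end{small}

\section{Introduction}

Differential transcendence of solutions of linear difference equations is now
usually proved by the Galois theory of Hardouin and Singer \cite{HS2008}
(cf.\ the papers \cite{ADH,ADR,AS,DHR}). That method rests on the structure of
linear differential algebraic groups, and it is developed for a bijective
transforming operator under conditions on the constants.
For difference Riccati equations there is an older, direct method, due to
H. Tietze \cite{Tietze1905}. S. Nishioka \cite{Nishioka2018} carried it over to
the equation
\[
  \tau y=1+\frac{r}{y}
\]
over an algebraic function field $F$ of one variable, equipped with a
derivation $D$ and an endomorphism $\tau$ such that $D\tau=s\tau D$.
He assumes that $Dr\neq0$, that all the $\tau^ir$ vanish at a common place, and
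that no iterate of the equation has an algebraic solution.
His theorem \cite[Theorem 9]{Nishioka2018} then states that a differentially
algebraic solution can exist only if some $g\in F$ satisfies
\begin{equation}\label{third}
  \begin{aligned}
    &\tau^2(sr)\tau(s)s\tau^3(g)+(\tau(r)+1)\tau(s)s\tau^2(g)\\
    &\quad -(\tau(r)+1)s\tau(g)-rg+s\tau(D(r)/r)=0.
  \end{aligned}
\end{equation}
He applied it to the $q$-Airy equation, and Ogawara \cite{Ogawara} applied it
to the equation of the Ramanujan function.
Nishioka's proof, the only one we know in this generality, compares the
coefficients of a minimal differential equation with those of its transform.
It has three cases, according to the leading monomial, and relies on a
separate study of three functional equations over $F(y)$.

In this paper, we prove the theorem without the case distinction and without
these functional equations. A differentially algebraic solution gives a
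differential polynomial $P\notin F$ with
\[
  y^k\tau P=cP,\qquad c\in F^\times.
\]
If $P$ involves no derivative of $y$, its roots give an algebraic solution of
an iterate. Otherwise, differentiating with respect to the highest derivative
gives an identity of the same kind with $k-2$ in place of $k$.
Hence $k=2$ when $P$ has least degree. This forces $P=0$ to be a differential
Riccati equation, and $g$ is its coefficient of $y^2$.
The resulting Theorem \ref{main} contains Nishioka's: $F$ need not be a
function field, and neither the place nor the condition $Dr\neq0$ is required.

Several ingredients come from earlier work.
That a minimal differential polynomial divides its transform is the starting
point of Ostrowski's proof of H\"older's theorem \cite{Ostrowski}, and also of
\cite{Nishioka2018}.
The permutation of roots in Lemma \ref{orderzero} is the idea of
\cite[Lemma 5]{Nishioka2018}; carrying it out on the projective line is what
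removes the place.
The derivative in Lemma \ref{descent} is Ritt's separant \cite{Ritt}.
Lemma \ref{weighttwo} amounts to the case of two variables and degree two of
the known description of differentially homogeneous polynomials
(cf.\ the paper \cite{Etesse}).
The final elimination is the one in \cite[Lemma 8]{Nishioka2018}.
Our contribution is the reduction to $k=2$ through Lemmas \ref{existence} and
\ref{descent}. The proof of Theorem \ref{main} quotes no result from these
works.

\begin{notation}
  All fields have characteristic zero. As in \cite{Nishioka2018}, a DTC field
  $(F,D,\tau)$ is a field with a derivation $D$ and an endomorphism $\tau$,
  which need not be surjective. A DTC overfield is an overfield with
  extensions of $D$ and $\tau$, for which we keep the same letters.
  We write $a'=Da$ and $a^{(j)}=D^ja$. An element $f$ of a DTC overfield is
  differentially algebraic over $F$ if $f,f',f'',\dots$ are algebraically
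  dependent over $F$. Solutions of a difference equation over $F$ are taken in
  overfields of $F$ with an extension of $\tau$.
  We fix an algebraic closure $\ol{F}$ and an extension of $\tau$ to an
  endomorphism of $\ol{F}$.
\end{notation}

Section \ref{normal} defines the iterates of the equation and the action of
$\tau$ on differential polynomials. Section \ref{lemmas} contains four lemmas,
from which the theorem is deduced in Section \ref{theorem}.
Section \ref{application} illustrates its use.

\section{Tietze's normal form and differential polynomials}\label{normal}

Let $(F,D,\tau)$ be a DTC field with $D\tau=s\tau D$, $s\in F^\times$.
For $B\in\mathrm{GL}_2(F)$ and $i\geq1$, put
\[
  B_i=(\tau^{i-1}B)\cdots(\tau B)B
  =\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix},
\]
and let $\eq(B,i)$ denote the equation $(c_iy+d_i)\tau^iy=a_iy+b_i$.
Invertible matrices act on $\mathbb{P}^1(\ol{F})=\ol{F}\cup\{\infty\}$ by
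linear fractional transformations. With $\tau\infty=\infty$, we have
$\tau(B\mu)=(\tau B)(\tau\mu)$. An element $\mu\in\ol{F}$ with
$\tau^i\mu=B_i\mu$ is a solution of $\eq(B,i)$.
From now on,
\[
  A=\begin{pmatrix}1&r\\1&0\end{pmatrix},\qquad r\in F^\times,
\]
so that $\eq(A,1)$ is Tietze's normal form $y\,\tau y=y+r$.

Let $y$ be a differential indeterminate, $F\{y\}=F[y,y',y'',\dots]$, and $E$
the fraction field of $F\{y\}$. For $R\in E^\times$, let $v(R)$ be the exponent
of the prime element $y$ in $R$. Put $z=1/y$. Since
$F(z,\dots,z^{(j)})=F(y,\dots,y^{(j)})$ for all $j$, the subring
$F\{z\}=F[z,z',z'',\dots]$ of $F\{y\}[1/y]$ is also a polynomial ring.
We have $z^{(j)}=W_j/y^{j+1}$, where $W_0=1$ and
$W_{j+1}=yW_j'-(j+1)y'W_j$. By induction, $W_j$ is a form of degree $j$ in
$y,\dots,y^{(j)}$, and
\begin{equation}\label{z}
  v(z^{(j)})=-j-1,\qquad
  \frac{\partial z^{(j)}}{\partial y^{(j)}}=-\frac{1}{y^2}.
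\end{equation}
Grade $F\{y\}[1/y]$ by giving every $y^{(j)}$ degree $1$. Then every $z^{(j)}$
is homogeneous of degree $-1$, and so
\begin{equation}\label{cap}
  F\{y\}\cap F\{z\}=F.
\end{equation}

We extend $\tau$ to a ring homomorphism $F\{y\}\to F\{z\}$ by
\begin{equation}\label{tau}
  \begin{aligned}
    \tau(y^{(j)})&=(s^{-1}D)^j(1+rz)\\
    &=rs^{-j}z^{(j)}
    +(\text{an $F$-linear combination of $1,z,\dots,z^{(j-1)}$}).
  \end{aligned}
\end{equation}
This map applies $\tau$ to the coefficients and then makes an invertible
affine change of variables. Hence it is injective, and $\tau P\in F$ only if
$P\in F$. It extends to an endomorphism of $E$. The relation $D\tau=s\tau D$
holds on $F$ and on each $y^{(j)}$, and therefore on $E$.

\begin{definition}
  A non-zero $P\in F\{y\}$ is a \emph{semi-invariant of weight}
  $k\in\mathbb{Z}$ if
  \begin{equation}\label{semi}
    y^k\tau P=cP\quad\text{for some $c\in F^\times$}.
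  \end{equation}
\end{definition}

The weight is determined by $P$, and the elements of $F^\times$ have weight $0$.

\section{Lemmas}\label{lemmas}

\begin{lemma}\label{existence}
  Suppose that $\eq(A,1)$ has a solution $f$, differentially algebraic over
  $F$, in a DTC overfield with $D\tau=s\tau D$.
  Then there is a semi-invariant $P\notin F$.
\end{lemma}

\begin{proof}
  Since $r\neq0$, we have $f\neq0$, so the elements of $F\{y\}[1/y]$ can be
  evaluated at $f$. From $\tau(f^{(j)})=(s^{-1}D)^j(1+r/f)$ we get
  $(\tau P)(f)=\tau(P(f))$ for all $P\in F\{y\}$.

  Let $n\geq0$ be least such that $f,\dots,f^{(n)}$ are algebraically
  dependent over $F$. Their relations form a prime ideal of height one in
  $F[y,\dots,y^{(n)}]$, which is therefore generated by one polynomial
  $P\notin F$. Put $k=-v(\tau P)$. Then $y^k\tau P$ lies in
  $F[y,\dots,y^{(n)}]$ and vanishes at $f$, so
  \[
    y^k\tau P=MP,\qquad M\in F\{y\}\setminus\{0\}.
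  \]
  It remains to show $M\in F$. Applying $\tau$ gives
  $(\tau y)^k\,\tau^2P=\tau M\cdot\tau P$. As $v(\tau y)=-1$ and
  $v(\tau P)=-k$, we obtain $v(\tau M)=v(\tau^2P)$.
  Now $\tau P\in F\{z\}$, and
  \[
    \tau(z^{(j)})=(s^{-1}D)^j\Bigl(\frac{y}{y+r}\Bigr)
    \in F\{y\}\Bigl[\frac{1}{y+r}\Bigr],
  \]
  so $v(\tau^2P)\geq0$. Thus $\tau M\in F\{z\}\subset F\{y\}[1/y]$ satisfies
  $v(\tau M)\geq0$, that is, $\tau M\in F\{y\}$.
  By \eqref{cap} we have $\tau M\in F$, and hence $M\in F$.
\end{proof}

\begin{lemma}\label{orderzero}
  If there is a semi-invariant $P\in F[y]\setminus F$, then $\eq(A,i)$ has a
  solution in $\ol{F}$ for some $i\geq1$.
\end{lemma}

\begin{proof}
  Write $P=\sum p_jy^j$. The equation \eqref{semi} reads
  $\sum\tau(p_j)(y+r)^jy^{k-j}=cP$, which shows $k\geq\deg P\geq1$.
  The binary form $H=\sum p_jX^jY^{k-j}$ then satisfies
  \[
    H^\tau(X+rY,X)=cH(X,Y),
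  \]
  where $H^\tau$ has the coefficients $\tau(p_j)$.
  The zero set $Z\subset\mathbb{P}^1(\ol{F})$ of $H$ is finite and non-empty.
  Factoring $H$ into linear forms shows that the zero set of $H^\tau$ is
  $\tau Z$. Hence $AZ=\tau Z$. Since $A$ and $\tau$ are injective, there is a
  permutation $\pi$ of $Z$ with $A\mu=\tau(\pi\mu)$ for all $\mu\in Z$.
  By induction, $A_i\mu=\tau^i(\pi^i\mu)$. If $i$ is the order of $\pi$, then
  $A_i\mu=\tau^i\mu$ for all $\mu\in Z$.
  Finally, $Z\neq\{\infty\}$ because $A\infty=1\neq\tau\infty$.
\end{proof}

\begin{lemma}\label{descent}
  Let $P$ be a semi-invariant of weight $k$, and suppose that the highest
  derivative occurring in $P$ is $y^{(n)}$ with $n\geq1$.
  Then $S=\partial P/\partial y^{(n)}$ is a semi-invariant of weight $k-2$.
\end{lemma}

\begin{proof}
  We have $S\neq0$ because the characteristic is zero.
  Among $\tau y,\dots,\tau(y^{(n)})$ only the last involves $y^{(n)}$, and by
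  \eqref{z} and \eqref{tau} its partial derivative with respect to $y^{(n)}$
  is $-rs^{-n}y^{-2}$. Applying $\partial/\partial y^{(n)}$ to \eqref{semi},
  we obtain by the chain rule
  \[
    -rs^{-n}y^{k-2}\tau S=cS.\qedhere
  \]
\end{proof}

\begin{lemma}\label{weighttwo}
  A semi-invariant $P$ of weight $2$ is an $F$-linear combination of
  $y'$, $y^2$, $y$ and $1$.
\end{lemma}

\begin{proof}
  Write $\tau P=\sum_{m\geq0}Q_m$, where $Q_m$ is a form of degree $m$ in
  $z,z',\dots$. Then $y^2Q_m$ is the homogeneous component of degree $2-m$ of
  the polynomial $cP$. It is therefore zero for $m>2$, and it lies in $F$ for
  $m=2$. For $m=0$ it lies in $Fy^2$.
  For $m=1$, write $Q_1=\sum\alpha_jz^{(j)}$ with $\alpha_j\in F$.
  Since $v(Q_1)\geq-2$, \eqref{z} gives $\alpha_j=0$ for all $j\geq2$.
  Hence $y^2Q_1=\alpha_0y-\alpha_1y'$.
\end{proof}

\section{Proof of Theorem}\label{theorem}

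\begin{theorem}\label{main}
  Let $(F,D,\tau)$ be a DTC field with $D\tau=s\tau D$, $s\in F^\times$, and let
  \[
    A=\begin{pmatrix}1&r\\1&0\end{pmatrix},\qquad r\in F^\times.
  \]
  Assume that none of the equations $\eq(A,i)$, $i\geq1$, has a solution
  algebraic over $F$. If $\eq(A,1)$ has a solution differentially algebraic
  over $F$ in a DTC overfield with $D\tau=s\tau D$, then the equation
  \eqref{third} has a solution $g\in F$.
\end{theorem}

\begin{proof}
  By Lemma \ref{existence} there are semi-invariants outside $F$.
  Let $P$ be one of least total degree, and let $k$ be its weight.
  By Lemma \ref{orderzero}, $P\notin F[y]$. Lemma \ref{descent} then gives a
  semi-invariant $S$ of weight $k-2$ and of smaller degree.
  Hence $S\in F^\times$, and so $k=2$.
  By Lemma \ref{weighttwo}, after multiplying by an element of $F^\times$,
  \[
    P=y'+gy^2+by+e,\qquad g,b,e\in F.
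  \]

  From $\tau y=1+r/y$ and $s\tau(y')=r'/y-ry'/y^2$ we compute
  \[
    sy^2\tau P=-ry'+s\tau(g+b+e)y^2+\bigl(r'+sr\tau(2g+b)\bigr)y+sr^2\tau(g).
  \]
  This equals $scP$, and the coefficient of $y'$ shows $sc=-r$.
  The other three coefficients give
  \[
    s\tau(g+b+e)=-rg,\qquad b+s\tau(2g+b)+\frac{r'}{r}=0,\qquad e=-sr\tau(g).
  \]
  By the first and the third relation, $h=s\tau(b)$ is given by
  \[
    h=s\tau(sr)\tau^2(g)-s\tau(g)-rg.
  \]
  Applying $s\tau$ to the second relation, we get
  \[
    h+s\tau(h)+2s\tau(s)\tau^2(g)+s\tau(r'/r)=0.
  \]
  On substituting the expression for $h$, this becomes \eqref{third}.
\end{proof}

\begin{remark}
  Theorem 9 of \cite{Nishioka2018} is the special case in which $Dr\neq0$ and
  $F/K$ is an algebraic function field of one variable with a place where all
  the $\tau^ir$ vanish. The converse, \cite[Proposition 10]{Nishioka2018}, is
  proved there without these conditions. Hence, for any $F$ and $A$ as in
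  Theorem \ref{main}, solvability of \eqref{third} in $F$ is equivalent to the
  existence of a differentially algebraic solution in some DTC overfield with
  $D\tau=s\tau D$.
\end{remark}

\section{Application}\label{application}

As an illustration, we recall the basic case of Nishioka's application
\cite[Section 5]{Nishioka2018}, following his argument.
Let $C$ be an algebraically closed field, and suppose that $q\in C^\times$ is
not a root of unity. Take $F=C(t)$, $D=d/dt$, $\tau|_C=\mathrm{id}$ and
$\tau t=qt$, so that $s=q$. The Riccati equation of the $q$-Airy equation
$y(q^2t)+qty(qt)-y(t)=0$ is $\eq(B,1)$, where
\[
  B=\begin{pmatrix}-qt&1\\1&0\end{pmatrix}.
\]
It is known that none of the equations $\eq(B,i)$, $i\geq1$, has a solution
algebraic over $C(t)$ (\cite{Nishioka2017}; see
\cite[Lemma 11]{Nishioka2018}).

\begin{corollary}[Nishioka]
  In a DTC overfield of $C(t)$ with $D\tau=q\tau D$, no solution of $\eq(B,1)$
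  is differentially algebraic over $C(t)$.
\end{corollary}

\begin{proof}
  The change of unknown $y\mapsto-y/t$ turns each $\eq(B,i)$ into $\eq(A,i)$
  with $r=1/(qt^2)$. By Theorem \ref{main}, it is enough to show that
  \eqref{third} has no solution in $C(t)$. That equation has the form
  $L(g)=2/t$, where $L$ is its linear part. If $g=at^m+\cdots$, $a\neq0$, is
  the expansion in decreasing powers of $t$, then
  \[
    L(g)=q^{m+1}(q^{m+1}-1)at^m+\cdots.
  \]
  Thus $L(g)$ has degree $m$ if $m\neq-1$, and degree less than $-1$ if
  $m=-1$. In neither case is it equal to $2/t$.
\end{proof}

\end{document}
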